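\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polar Codes for Large Input Alphabets\\ without the Curse of Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deterministic constructions of polar codes replace each synthesized channel by a degraded one. This is known to require an output alphabet that is exponential in the input alphabet size $q$. We show that the exponential can be avoided. We give a deterministic algorithm that evaluates all $n$ synthesized channels of a $q$-ary polar code to within $\epsilon$ in time $n\cdot\exp(\tilde O(q^{1/3}\ln^{2/3}(n/\epsilon)))$. It uses a notion of approximation that is stable under polarization, and for which $\tilde O(q/\epsilon^2)$ output letters always suffice. We also show that over every finite field, $2\times2$ kernels with suitable multipliers have a scaling exponent bounded by an absolute constant, and by $4$ if the field is large. For any fixed gap to capacity, these codes can be constructed deterministically in time quasi-polynomial in $q$.
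\end{abstract}

\section{Introduction}
To construct a polar code \cite{Arikan,STA}, one must decide which synthesized channels are reliable. These channels have far too many output letters to be written down. Their quality can be estimated by simulation \cite{Arikan}, but the resulting code is then good only with high probability. The deterministic alternative follows the recursion \cite{MoriTanaka} and, after each step, degrades the current channel to one with at most $L$ output letters \cite{TalVardy}.

For an input alphabet of size $q$, this method was developed in \cite{TSV,GYB,KartowskyTal,OrdentlichTal}. For fixed $q$, the best of these algorithms lose $O(L^{-2/(q-1)})$ in mutual information per step. Tal \cite{Tal} proved that no degrading algorithm has a better power law. Hence the cost of the whole approach is exponential in $q$, and the same holds for density evolution of LDPC codes. His theorem leaves open whether this curse of dimensionality belongs to the construction problem or only to degrading.

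The alphabet size also affects the block length. For prime $q$, Guruswami and Velingker \cite{GV} showed that length $(1/\epsilon)^{c(q)}$ suffices for a gap $\epsilon$ to capacity; see also \cite{GoldinBurshtein,Blasiok}. Their exponent $c(q)$ grows with $q$. Exponents near $2$ are attained by large kernels, on erasure channels \cite{PfisterUrbanke} and on general channels \cite{WangDuursma}, but the kernel size and the decoding cost per kernel then depend on $q$. One can also abandon $q$-ary transforms in favor of multilevel binary codes. Our subject here is the $q$-ary $2\times2$ transforms themselves.

In this paper, we address both dependencies. First, we keep the idea of approximating after each step, but ask only that mutual information be nearly preserved for every input distribution. A number of output letters nearly linear in $q$ is then enough. Our main result is a deterministic approximation algorithm whose cost is subexponential in $q$. To our knowledge, it gives the first deterministic construction of general $q$-ary polar codes with this property. Second, we show that over a finite field, a choice of multipliers makes the speed of polarization independent of $q$. We do not obtain a deterministic construction that is polynomial in both $q$ and $1/\epsilon$. The results are asymptotic, and we make no claim about their practical constants.

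Several ideas are borrowed. Claim~\ref{cl:stable} below is an approximate form of the tensorization of the more capable and less noisy orders, which Sutter and Renes \cite{SutterRenes} applied to polar codes. Our algorithm combines approximate inclusion--exclusion \cite{LinialNisan,BCWZ} with a branching argument in the style of Kleitman and Winston \cite{KW}. A balance of this kind gives the exponent $1/3$ for learning disjunctions in \cite{DKR}; see also \cite{CPS}. Repeated sparsification has recently been used to compute the total variation distance between mixtures. There, the randomized algorithm is polynomial in the number of components \cite{BCFM}, and the deterministic one is exponential in it \cite{Fu}. Random multipliers appear in \cite{STA}, and potential functions like ours in \cite{HAU,MHU}.

The paper is arranged as follows. Section~\ref{sec:notation} fixes notation and states the three theorems. Section~\ref{sec:implications} derives their consequences for polar and LDPC codes. Section~\ref{sec:prelim} collects lemmas on approximation. Section~\ref{sec:cost} proves the two approximation theorems, and Section~\ref{sec:length} proves the bound on the block length.

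\section{Notation and problem statement}
\label{sec:notation}
Channels have an input alphabet $\calX$ of size $q\ge2$ and a finite output alphabet $\out(W)$. The mutual information of $W$ under the input distribution $P$ is $I(P,W)$, in nats. For the uniform distribution we write $I(W)$, and we put $H(W)=\ln q-I(W)$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Running times count operations on real numbers: arithmetic, comparisons, $\exp$ and $\ln$.

Let $*$ be an operation on $\calX$ such that $u\mapsto u*v$ is a bijection for each $v$. The polar transforms of $W$ are
\begin{align*}
W^-(y_1,y_2|u_1)&=\frac1q\sum_{u_2}W(y_1|u_1*u_2)W(y_2|u_2)\;,\\
W^+(y_1,y_2,u_1|u_2)&=\frac1q W(y_1|u_1*u_2)W(y_2|u_2)\;.
\end{align*}
They satisfy $H(W^-)+H(W^+)=2H(W)$ and $H(W^+)\le H(W)$. Iterating gives a channel $W^s$ for each string $s$ of signs. The operation may differ from one node $s$ to another.

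A code of length $n=2^m\ge2$ is specified by an information set $\calA\subseteq\{-,+\}^m$, and its rate is $|\calA|\ln q/n$. As usual, its error probability under successive cancellation is averaged over uniform information and frozen symbols. The error probability of a single channel $V$ is at most $H(V)$, since $1-\max_xp_x\le-\ln\max_xp_x$ for every posterior $p$. Thus the error probability of the code is at most $\sum_{s\in\calA}H(W^s)$.

The degrading cost $\DC(q,L)$ is the worst-case loss of mutual information in optimally degrading a channel to $L$ output letters. It is shown in \cite{Tal}, using a uniform input, that
\begin{equation}
\label{eq:DC}
\DC(q,L)\ge\frac{c}{q}\cdot L^{-2/(q-1)}\;.
\end{equation}
We work instead with the distance
\[
d(W,Q)\triangleq\max_P|I(P,W)-I(P,Q)|\;,
\]
and with the \emph{approximation cost}
\[
\AC(q,L)\triangleq\sup_W\ \inf_{Q\,:\,|\out(Q)|\le L}d(W,Q)\;.
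\]
Here $Q$ need not be degraded or upgraded with respect to $W$. The following claim shows that closeness in $d$ is all that a construction algorithm needs.

\begin{claim}
\label{cl:stable}
Let $U,S,X_1,\ldots,X_k$ be arbitrary finite random variables. Let $Y_j$ and $Z_j$ be the outputs of channels $W_j$ and $Q_j$ on input $X_j$, with independent noise. Then
\[
\left|I(U;Y_1^k|S)-I(U;Z_1^k|S)\right|\le2\sum_{j=1}^kd(W_j,Q_j)\;.
\]
In particular, $d(W^\pm,Q^\pm)\le4d(W,Q)$.
\end{claim}
\begin{IEEEproof}
In $I(X_1^k;Y_1^k|S)$, replace $Y_j$ by $Z_j$ for one index at a time. At step $j$, let $T$ consist of $S$ and the current outputs at the other positions. The change is $I(X_j;Y_j|T)-I(X_j;Z_j|T)$. This is an average of $I(P,W_j)-I(P,Q_j)$ over the conditional laws $P$ of $X_j$ given $T$. So the total change is at most $\sum_jd(W_j,Q_j)$. Apply this to both terms of
\[
I(U;Y_1^k|S)=I(X_1^k;Y_1^k|S)-I(X_1^k;Y_1^k|S,U)\;.
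\]
For $W^-$, take $U=U_1$ and $S$ constant. For $W^+$, take $U=U_2$ and $S=U_1$.
\end{IEEEproof}

We can now state the main result. For $0<\epsilon\le1/2$, put
\[
K(q,\epsilon)\triangleq\exp\left(q^{1/3}\lambda^{2/3}\ln(q\lambda)\right)\;,\qquad\lambda=\ln(4q/\epsilon)\;.
\]

\begin{theo}
\label{theo:det}
There is a deterministic algorithm which, given $\epsilon$ and a channel $W$ with $N$ output letters, returns a channel $Q$ with
\[
d(W,Q)\le\epsilon\;,\qquad|\out(Q)|\le K(q,\epsilon)^C\;.
\]
Its running time is at most $N\cdot K(q,\epsilon)^C$.
\end{theo}

Much smaller approximations exist, and can be found by sampling.

\begin{theo}
\label{theo:sample}
For all $q$ and $L$,
\[
\AC(q,L)\le C\ln(qL)\sqrt{\frac{q\ln q}{L}}\;.
\]
A random channel $Q$ with at most $L$ output letters, for which $\E\,d(W,Q)$ obeys this bound, can be drawn in time polynomial in $q$, $L$ and $|\out(W)|$.
\end{theo}

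Thus $O(q\epsilon^{-2}\ln^3(q/\epsilon))$ letters suffice for accuracy $\epsilon$. The dependence on $q$ is optimal up to logarithms, since the noiseless channel needs $qe^{-\epsilon}$ letters. For a comparison, take $\epsilon=q^{-2}$. By (\ref{eq:DC}), degrading requires $\exp(\Omega(q\ln q))$ letters. Theorem~\ref{theo:det} uses $\exp(O(q^{1/3}\ln^{5/3}q))$, and Theorem~\ref{theo:sample} uses $O(q^5\ln^3q)$.

For the third theorem, let $\calX=\F_q$ and let the operation at node $s$ be $u*v=u+\alpha_sv$, where $\alpha_s\neq0$. The resulting transform is $\F_q$-linear, and decoding takes $O(q^2n\log n)$ operations. We define the \emph{greedy code with accuracy $\xi$}, using any estimates of mutual information that err by at most $\xi$.
\begin{itemize}
\item Going down the recursion, choose $\alpha_s$ to maximize the estimate of $I((W^s)^+)$.
\item At depth $m$, put $s$ in $\calA$ if the estimate of $H(W^s)$ is at most $1/(2n^2)$.
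\end{itemize}

\begin{theo}
\label{theo:length}
There are absolute constants $\mu$, $C$ and $q_0$ with the following property. For every prime power $q$, every channel $W$ with input alphabet $\F_q$, and every $n=2^m\ge2$, a greedy code with accuracy $\xi\le n^{-C}$ has error probability at most $1/n$ and rate at least
\[
I(W)-C(\ln q)^2\,n^{-1/\mu}\;.
\]
For $q\ge q_0$, one may take $\mu=4$.
\end{theo}

There is little room below $4$. On the $q$-ary erasure channel, every choice of multipliers gives the recursion of the binary erasure channel, whose scaling exponent is about $3.6$ \cite{HAU}.

\section{Implications for code construction}
\label{sec:implications}
Throughout this section, $W$ is the underlying channel and $N=|\out(W)|$.

\subsection{Polar codes}
Our first corollary applies to any choice of operations, including the standard one of \cite{STA}.

\begin{coro}
\label{coro:any}
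All $n$ values $I(W^s)$, $s\in\{-,+\}^m$, can be computed to within $\epsilon$ by a deterministic algorithm in time $(N+n)\cdot K(q,\epsilon/n)^C$.
\end{coro}
\begin{IEEEproof}
Apply Theorem~\ref{theo:det} with accuracy $\delta=\epsilon/(2n^2)$, first to $W$ and then after each polarization step. Let $Q^s$ be the channel obtained at node $s$. If $e_k$ is the largest value of $d(W^s,Q^s)$ at depth $k$, then $e_0\le\delta$ and, by Claim~\ref{cl:stable}, $e_{k+1}\le4e_k+\delta$. Hence $e_k\le\frac43 4^k\delta\le\epsilon$ for $k\le m$. There are $2n-1$ calls. Every call but the first receives a channel with at most $qK(q,\delta)^{2C}$ letters, and $K(q,\delta)\le K(q,\epsilon/n)^C$.
\end{IEEEproof}

The algorithm thus certifies the bound $\sum_{s\in\calA}H(W^s)$ to within $n\epsilon$, for every information set at once. For example, let $q\le(\ln n)^{0.99}$ and $\epsilon=n^{-10}$. Then $K(q,\epsilon/n)=n^{o(1)}$, and the running time is almost linear in $N+n$. By (\ref{eq:DC}), a single degrading step of this accuracy may require $n^{\Omega(q)}$ letters.

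\begin{coro}
\label{coro:field}
Let $\calX=\F_q$ and $0<\epsilon\le1/2$. There is a polar code of length $n=O(((\ln q)^2/\epsilon)^\mu+1)$ with rate at least $I(W)-\epsilon$ and error probability at most $1/n$. Such a code can be constructed in each of the following ways:
\begin{enumerate}
\item deterministically, in time $(N+n)\cdot K(q,\epsilon)^C$;
\item deterministically, in time $(qN)^{O(n)}$;
\item with success probability $0.99$, in time polynomial in $q$, $N$ and $1/\epsilon$.
\end{enumerate}
\end{coro}
\begin{IEEEproof}
We use the greedy code of Theorem~\ref{theo:length}, with $\xi=n^{-C}$. For the first method, run the recursion of Corollary~\ref{coro:any} so that $d(W^s,Q^s)\le\xi/4$, and try all $q-1$ multipliers at each node. By Claim~\ref{cl:stable}, $I((Q^s)^+)$ is a valid estimate of $I((W^s)^+)$. Also, $\ln n=O(\ln(q/\epsilon))$. For the second method, compute every channel exactly; each has at most $(qN)^n$ letters. For the third, replace Theorem~\ref{theo:det} by Theorem~\ref{theo:sample}. Take $L$ so that the expected error of each call is at most $1/(200n)$ times the allowed error, and use Markov's inequality and a union bound.
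\end{IEEEproof}

For fixed $\epsilon$, the second method takes time $(qN)^{(\ln q)^{O(1)}}$. With the third, the block length, the construction time and the decoding time are all polynomial in $q$ and $1/\epsilon$, with absolute exponents.

\subsection{LDPC codes}
Consider a regular coset LDPC ensemble over $\F_q$ with fixed degrees. A run of $t$ iterations of density evolution \cite{RU} is a sequence of $O(t)$ operations, each combining two channels. At a variable node, the two channels receive the same input. At a check node, they are combined as in the minus transform. Claim~\ref{cl:stable} covers both cases, with any random edge labels playing the role of $S$. So each operation multiplies the largest error by at most $4$.

It is therefore enough to apply Theorem~\ref{theo:det} with accuracy $\epsilon e^{-O(t)}$ after each operation. For fixed $t$ and $\epsilon$, this gives the mutual information of the messages to within $\epsilon$, deterministically, in time $N\exp(O(q^{1/3}\ln^{5/3}q))$.

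\section{Preliminary lemmas}
\label{sec:prelim}
We first describe channels by measures. Let $\eta(v)=-v\ln v$ for $v\ge0$. Let $\nu$ be a finitely supported probability measure on $[0,\infty)^q$ with $\int z_x\,d\nu=1/q$ for every $x$. It defines a channel $W_\nu(z|x)=q\nu(z)z_x$, whose output letters are the atoms of $\nu$. Expanding $H(Y)-H(Y|X)$ and using $\eta(\theta v)=\theta\eta(v)+v\eta(\theta)$ gives
\begin{equation}
\label{eq:I}
I(P,W_\nu)=q\int\Big[\eta(\ip Pz)-\sum_xP_x\eta(z_x)\Big]\,d\nu(z)\;.
\end{equation}
Given any channel $W$, let $\nu$ be the law of its posterior vector under a uniform input. Then $\nu$ is supported on $[0,1]^q$, and $W_\nu$ is $W$ with equivalent output letters merged. So we may assume that $W=W_\nu$. Put
\[
D(\nu,\nu')\triangleq\max_P\left|\int\eta(\ip Pz)\,d(\nu-\nu')\right|\;.
\]
Since $P$ may be a point mass, (\ref{eq:I}) implies that
\begin{equation}
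\label{eq:dD}
d(W_\nu,W_{\nu'})\le2qD(\nu,\nu')\;.
\end{equation}
The next lemma reduces our task to matching Laplace transforms.

\begin{lemm}
\label{lemm:laplace}
Let $0<\delta\le1/4$. Let $\nu,\nu'$ be finitely supported probability measures on $[0,1]^q$ with the same mean. If
\begin{equation}
\label{eq:laplace}
\left|\int e^{-\ip tz}\,d(\nu-\nu')\right|\le10\delta\quad\text{for all }t\in[0,1/\delta]^q\;,
\end{equation}
then $D(\nu,\nu')\le11\sqrt\delta$.
\end{lemm}
\begin{IEEEproof}
For $0\le v\le1$,
\[
\eta(v)=\int_0^\infty\left(1-e^{-\tau v}-v(1-e^{-\tau})\right)\frac{d\tau}{\tau^2}\;.
\]
Indeed, both sides vanish at $0$ and $1$ and have second derivative $-1/v$. Fix $P$ and let $G(\tau)=\int e^{-\tau\ip Pz}\,d(\nu-\nu')$. Affine functions of $z$ have the same integral under both measures, so it suffices to bound $\int_0^\infty|G(\tau)|\tau^{-2}d\tau$.

For $\tau\le\sqrt\delta$, the inequality $0\le e^{-\tau v}-1+\tau v\le\tau^2/2$ gives $|G(\tau)|\le\tau^2/2$. For $\sqrt\delta\le\tau\le1/\delta$, we have $|G(\tau)|\le10\delta$. For larger $\tau$, we have $|G(\tau)|\le1$. The three ranges contribute at most $\sqrt\delta/2+10\sqrt\delta+\delta\le11\sqrt\delta$.
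\end{IEEEproof}

The function $e^{-\ip tz}$ is a product of $q$ factors. We approximate the individual factors first, and then the product.

\begin{lemm}
\label{lemm:space}
Let $0<\delta\le1/(2q)$ and $\ell=\ln(1/\delta)$. There is an explicit space $\calV$ of functions on $[0,1]$, of dimension $O(\ell^2)$ and containing the constants, with the following property. For each $\tau\in[0,1/\delta]$, some $v\in\calV$ takes values in $[0,1]$ and satisfies $|v(z)-e^{-\tau z}|\le\delta/q$ for all $z\in[0,1]$.
\end{lemm}
\begin{IEEEproof}
Let $J=\lceil\log_2(1/\delta)\rceil$ and $J'=\lceil\log_2(4q/\delta)\rceil$. Let $\calV$ consist of the functions that are polynomials of degree less than $J'$ on each of the intervals $[0,2^{-J}]$ and $(2^{-j},2^{1-j}]$, $1\le j\le J$.

On the first interval $\tau z\le1$, so the Taylor polynomial at $0$ errs by at most $1/J'!\le2^{1-J'}$. On an interval $(y,2y]$, the Taylor polynomial at $3y/2$ errs by at most
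\[
e^{-3\tau y/2}\sum_{k\ge J'}\frac{(\tau y/2)^k}{k!}\le3^{-J'}\;.
\]
This gives $f\in\calV$ with error at most $\gamma=\delta/(2q)$. The function $v=(f+\gamma)/(1+2\gamma)$ takes values in $[0,1]$ and has error at most $2\gamma$.
\end{IEEEproof}

We use the following known bound on the approximate degree of the OR function, in its symmetrized form \cite{BCWZ}. For every integer $S\ge1$ and every $0<\delta\le1/3$, there is a real polynomial $p$ with
\begin{equation}
\label{eq:OR}
\deg p\le\min\left\{S,\,C\sqrt{S\ln(1/\delta)}\right\}\;,\qquad|p(0)-1|\le\delta\;,\qquad|p(j)|\le\delta\quad(j=1,\ldots,S)\;.
\end{equation}

\begin{lemm}
\label{lemm:product}
Let $0<\delta\le1/4$, $\ell=\ln(1/\delta)$ and $w\ge\ell$. There is a multilinear polynomial $f(u_1,\ldots,u_q)$ of degree at most $\min\{q,C\sqrt{w\ell}\}$ such that
\[
\Big|f(u)-\prod_x(1-u_x)\Big|\le3\delta\quad\text{whenever }u\in[0,1]^q\text{ and }\sum_xu_x\le2w\;.
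\]
\end{lemm}
\begin{IEEEproof}
Take $p$ from (\ref{eq:OR}) with $S=\lceil20w\rceil$. Let $M$ be a sum of independent Bernoulli variables with means $u_x$, and put $f(u)=\E\,p(M)$. Since $\E\binom Mk$ is the $k$th elementary symmetric polynomial of $u$, the polynomial $f$ is multilinear and has the stated degree. The product in the lemma equals $\Pr(M=0)$.

We have $|p|\le2$ on $\{0,\ldots,S\}$ and $\deg p\le S$. So the $k$th finite difference of $p$ at $0$ is at most $2\cdot2^k$ in absolute value. Newton's formula gives $|p(j)|\le2\sum_k2^k\binom jk=2\cdot3^j$ for all integers $j\ge0$. The error is therefore at most $\delta+2\,\E[3^M;M>S]$. Finally,
\[
\E[3^M;M>S]\le2^{-S}\,\E\,6^M\le2^{-20w}e^{10w}\le e^{-w}\le\delta\;.
\]
\end{IEEEproof}

\section{Bounding the approximation cost}
\label{sec:cost}
Let $W=W_\nu$, where $\nu$ has at most $N$ atoms in $[0,1]^q$. For the proof of Theorem~\ref{theo:det}, fix
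\[
\delta=\left(\frac{\epsilon}{22q}\right)^2\;,\qquad\ell=\ln(1/\delta)\;,\qquad w=\max\{\ell,\,q^{2/3}\ell^{1/3}\}\;.
\]
Lemma~\ref{lemm:product} applies at a point $z$ only if the factors $e^{-t_xz_x}$ are, in total, not too far from $1$. We therefore cut the range of $t$ into boxes, so that in each box the remaining points contribute little.

\subsection{The tree of boxes}
Let $B=\prod_x[a_x,a_x+b_x]$ be a box. Call a point $z$ \emph{heavy} for $B$ if
\[
\sum_x\left(1-e^{-b_xz_x}\right)>w\;,
\]
and \emph{light} otherwise. Define
\[
\phi_B(z)=e^{-\ip az}\,\mathbf 1[z\text{ is heavy for }B]\;,\qquad\Phi(B)=\int\phi_B\,d\nu\;.
\]
We grow a binary tree from the root $[0,1/\delta]^q$. A box with $\Phi(B)\le\delta$ is a leaf. For any other box, the definition of heaviness gives a coordinate $x$ with
\begin{equation}
\label{eq:split}
\int\phi_B(z)\left(1-e^{-b_xz_x}\right)d\nu\ge\frac wq\,\Phi(B)\;.
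\end{equation}
We bisect $B$ along the first such coordinate. This gives a \emph{lower} child, with the same corner $a$, and an \emph{upper} child, in which $a_x$ is increased by $b_x/2$.

\begin{lemm}
\label{lemm:tree}
The tree is finite, and has at most $K(q,\epsilon)^C$ leaves.
\end{lemm}
\begin{IEEEproof}
Since $z_x\le1$, inequality (\ref{eq:split}) forces $b_x\ge w/q\ge1/q$. So each coordinate is bisected at most $R=\lfloor1+\log_2(q/\delta)\rfloor=O(\ell)$ times along a path. The depth is at most $qR$.

A point that is heavy for a child is heavy for its parent. So $\Phi$ does not increase along a path. For the upper child $B'$, the inequality $1-e^{-y/2}\ge(1-e^{-y})/2$ and (\ref{eq:split}) give
\[
\Phi(B')\le\int\phi_B(z)\,e^{-b_xz_x/2}\,d\nu\le\left(1-\frac w{2q}\right)\Phi(B)\;.
\]
The root has $\Phi\le1$, and internal nodes have $\Phi>e^{-\ell}$. Hence a path makes at most $r=\lceil2q\ell/w\rceil=O(q^{1/3}\ell^{2/3})$ upper moves. A leaf is determined by the positions of the upper moves on its path. So there are at most $(1+qR)^r\le K(q,\epsilon)^C$ leaves.
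\end{IEEEproof}

\subsection{The deterministic algorithm}
Fix a basis of the space $\calV$ of Lemma~\ref{lemm:space}, and let $k$ be the degree bound in Lemma~\ref{lemm:product}. We have $k=O(q^{1/3}\ell^{2/3})$. Indeed, if $q\ge\ell$ then $\sqrt{w\ell}=q^{1/3}\ell^{2/3}$, and otherwise $k\le q\le q^{1/3}\ell^{2/3}$.

A \emph{monomial} is a product $\prod_{x\in T}v_x(z_x)$, where $|T|\le k$ and each $v_x$ belongs to the basis. There are at most $(1+q\dim\calV)^k\le K(q,\epsilon)^C$ monomials. Let $\mathcal F$ consist of the following functions of $z$:
\begin{itemize}
\item the constant $1$ and the coordinates $z_x$;
\item for each leaf $B$, the function $\phi_B$;
\item for each leaf $B$ with corner $a$, each monomial multiplied by $e^{-\ip az}\,\mathbf 1[z\text{ is light for }B]$.
\end{itemize}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:det}]
By Lemma~\ref{lemm:tree}, $|\mathcal F|\le K(q,\epsilon)^C$. Carath\'eodory's theorem gives a probability measure $\nu'$, supported on at most $|\mathcal F|$ atoms of $\nu$, under which every function in $\mathcal F$ has the same integral as under $\nu$. To find it, repeatedly take $|\mathcal F|+1$ atoms and compute a linear dependence among their vectors of function values. Then move the weights along this dependence until one of them vanishes. This takes $O(N|\mathcal F|^3)$ operations. Building the tree and evaluating the functions takes $N\cdot K(q,\epsilon)^C$ operations.

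The measures $\nu$ and $\nu'$ have the same mean, so $Q=W_{\nu'}$ is a channel. We now verify (\ref{eq:laplace}). Given $t$, choose a leaf $B$ containing it, and write $t=a+\tau$ with $0\le\tau_x\le b_x$. By Lemma~\ref{lemm:space}, choose $v_x\in\calV$ that approximates $e^{-\tau_xz_x}$, and put $u_x=1-v_x(z_x)$. All factors lie in $[0,1]$, so
\[
\Big|\prod_x(1-u_x)-e^{-\ip\tau z}\Big|\le\delta\;.
\]
If $z$ is light, then $\sum_xu_x\le w+\delta\le2w$. In that case, Lemma~\ref{lemm:product} gives $|f(u)-e^{-\ip\tau z}|\le4\delta$. As a function of $z$, $f(u)$ is a linear combination of monomials. Therefore
\[
F(z)=e^{-\ip az}\,\mathbf 1[z\text{ is light for }B]\,f(u)
\]
lies in the span of $\mathcal F$. If $z$ is heavy, then $F(z)=0$ and $e^{-\ip tz}\le\phi_B(z)$. So for every $z\in[0,1]^q$,
\[
\left|e^{-\ip tz}-F(z)\right|\le4\delta+\phi_B(z)\;.
\]
The function $F$ has the same integral under $\nu$ and $\nu'$. So does $\phi_B$, and its integral is at most $\delta$ because $B$ is a leaf. This proves (\ref{eq:laplace}). By Lemma~\ref{lemm:laplace} and (\ref{eq:dD}), $d(W,Q)\le22q\sqrt\delta=\epsilon$.
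\end{IEEEproof}

\subsection{Sampling}
\begin{IEEEproof}[Proof of Theorem~\ref{theo:sample}]
Since $d\le\ln q$ always, we may assume that $L\ge q\ln q$. Draw $z^{(1)},\ldots,z^{(L)}$ independently from $\nu$, and let $\hat\nu$ be their empirical measure. Put
\[
c_x=q\int z_x\,d\hat\nu\;,\qquad\kappa=\max_x|c_x-1|\;.
\]
If $\kappa>1/2$, return the channel with one output letter. Then $d(W,Q)\le\ln q\le2\kappa\ln q$. Otherwise, let $\nu'$ be the image of $\hat\nu$ under $z\mapsto(z_x/c_x)_x$, and return $Q=W_{\nu'}$.

We first bound the effect of the rescaling. It multiplies $v=\ip Pz$ by a factor $\theta$ between $1/(1+\kappa)$ and $1/(1-\kappa)$. Hence
\[
|\eta(\theta v)-\eta(v)|\le|\theta-1|\,\eta(v)+v|\eta(\theta)|\le2\kappa\,\eta(v)+4\kappa v\;.
\]
The mean of $v$ under $\hat\nu$ lies in $[1/(2q),3/(2q)]$. By concavity of $\eta$, we get $qD(\hat\nu,\nu')\le3\kappa\ln(2q)+6\kappa$. With (\ref{eq:dD}), this shows that in both cases
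\begin{equation}
\label{eq:sample}
d(W,Q)\le2qD(\nu,\hat\nu)+C\kappa\ln q\;.
\end{equation}

Let $\sigma_1,\ldots,\sigma_L$ be independent uniform signs. Each variable $\sigma_jz^{(j)}_x$ has mean $0$, absolute value at most $1$, and variance at most $1/q$. Bernstein's maximal inequality \cite[Chapter 2]{BLM} gives
\[
\Sigma\triangleq\E\max_x\Big|\frac1L\sum_j\sigma_jz^{(j)}_x\Big|\le C\sqrt{\frac{\ln q}{qL}}+C\,\frac{\ln q}{L}\le C\sqrt{\frac{\ln q}{qL}}\;.
\]
By symmetrization, $\E\kappa\le2q\Sigma$.

Next, let $\gamma=1/(qL)$. On $[0,1]$, the function $-v\ln(v+\gamma)$ is within $\gamma$ of $\eta$, vanishes at $0$, and has Lipschitz constant at most $1+\ln(qL)$. The contraction principle \cite[Theorem 4.12]{LT} says that composing with such a function multiplies the expected supremum of the absolute value of a Rademacher sum by at most twice the Lipschitz constant. The supremum over $P$ of $|\sum_j\sigma_j\ip P{z^{(j)}}|$ is attained at a point mass. Symmetrization and contraction thus give
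\[
\E D(\nu,\hat\nu)\le2\gamma+4(1+\ln(qL))\,\Sigma\;.
\]
Substituting both estimates in (\ref{eq:sample}) proves the theorem.
\end{IEEEproof}

\section{Bounding the block length}
\label{sec:length}
In this section, $\calX=\F_q$ and $\Lambda=\ln q$. For a channel $V$, let $h(V)=H(V)/\Lambda$. Write $V^\pm_\alpha$ for its transforms with multiplier $\alpha$, and define the \emph{gain}
\[
\Gamma(V)=\max_{\alpha\ne0}\left(h(V)-h(V_\alpha^+)\right)\;.
\]
The erasure channel has gain $h(1-h)$. We show that over a large field, every channel does almost as well.

\subsection{The gain of one step}
\begin{lemm}
\label{lemm:gain}
There are constants $c_q\in(0,1]$ with $c_q\to1$ as $q\to\infty$, and a function $\sigma$, independent of $q$, with $\sigma(h)\to0$ as $h\to0$, such that every channel $V$ with $h=h(V)\in(0,1)$ satisfies
\[
\Gamma(V)\ge c_q\,h(1-h)\qquad\text{and}\qquad h-\Gamma(V)\le\sigma(h)\,h\;.
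\]
\end{lemm}
\begin{IEEEproof}
Write $H=H(V)$, $I=I(V)$ and $i=1-h$. Let $H^+$ be the average of $H(V^+_\alpha)$ over $\alpha\ne0$, and let $I^-$ be the average of $I(V^-_\alpha)$. Put $h^+=H^+/\Lambda$ and $i^-=I^-/\Lambda$. Then
\[
\Gamma(V)\ge h-h^+=i-i^-\;.
\]

Take two independent uses of $V$ with uniform inputs $X_1,X_2$ and posteriors $p,p'$. Let $a=p(X_1)$ and $b=p'(X_2)$. The posterior probability of the true value of $U_1=X_1-\alpha X_2$ is the sum of $p(x_1)p'(x_2)$ over the pairs with $x_1-X_1=\alpha(x_2-X_2)$. A pair that differs from $(X_1,X_2)$ in both coordinates is counted for exactly one $\alpha\ne0$. A pair that differs in one coordinate is never counted. So the average of this posterior probability over $\alpha$ is
\[
ab+\frac{(1-a)(1-b)}{q-1}=ab\left(1+\frac{AB}{q-1}\right)=\frac{1+\theta(r-1)}{q}\;,
\]
where
\[
A=\frac1a-1\;,\qquad B=\frac1b-1\;,\qquad r=qa\;,\qquad\theta=\frac{qb-1}{q-1}\;.
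\]
Note that $\E\ln(1+A)=H$ and $\E A\le q-1$. Put $\psi(A,B)=\ln(1+AB/(q-1))$. Jensen's inequality over $\alpha$ and the conservation of entropy give
\begin{equation}
\label{eq:jensen}
H^+\le\E\,\psi(A,B)\;,\qquad I^-\le\E\ln(1+\theta(r-1))\;.
\end{equation}

For $0\le\kappa\le1$, the function $\ln(1+\kappa(y-1))$ is convex in $\ln y$ and vanishes at $y=1$. Therefore
\begin{equation}
\label{eq:convex}
\ln(1+\kappa(y-1))\le\frac{\ln y}{\Lambda}\,\ln(1+\kappa(q-1))\qquad(1\le y\le q)\;.
\end{equation}
Let $A'=\min\{A,q-1\}$ and $B'=\min\{B,q-1\}$. Taking $y=1+A'$ and $\kappa=B'/(q-1)$, and using independence, we get
\begin{equation}
\label{eq:trunc}
\E\,\psi(A',B')\le H^2/\Lambda\;.
\end{equation}
We derive four estimates from these facts. Below, $\ln_+=\max\{\ln,0\}$.

\emph{1) Intermediate entropy.} We have
\[
\psi(A,B)\le\psi(A',B')+\ln_+\frac A{q-1}+\ln_+\frac B{q-1}\;.
\]
Since $\ln_+y\le y/e$, each of the last two terms has mean at most $1/e$. By (\ref{eq:trunc}),
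\begin{equation}
\label{eq:mid}
h^+\le h^2+1/\Lambda\;.
\end{equation}

\emph{2) Small entropy.} Let $k=h^{-1/4}$, $\Lambda'=\ln(1+k(q-1))$ and $\pi=\Pr(A>k(q-1))$. Markov's inequality gives $\pi\le H/\Lambda'$. If $A,B\le k(q-1)$, then $AB\le k^2A'B'$, and so $\psi(A,B)\le k^2\psi(A',B')$.

Suppose $\pi>0$. Conditioned on $A>k(q-1)$, the mean of $A$ is at most $(q-1)/\pi$. By Jensen's inequality,
\[
\E[\psi(A,B);A>k(q-1)]\le\pi\,\E\ln(1+B/\pi)\le\pi H+\pi\ln(1+H/\pi)\;.
\]
The last step uses $1+B/\pi\le(1+B)(1+(1-b)/\pi)$, the bound $\E(1-b)\le H$, and Jensen's inequality again. The right side increases with $\pi$. So it is at most $H^2/\Lambda'+H\omega(\Lambda')$, where $\omega(y)=\ln(1+y)/y$. The same bound holds for the event $B>k(q-1)$.

The function $\omega$ is decreasing, and $\Lambda'\ge\max\{\Lambda,\ln k\}$. Adding the three contributions, and using $(k^2+2)h\le3\sqrt h$, we obtain
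\begin{equation}
\label{eq:low}
h^+\le h\left(3\sqrt h+2\,\omega\big(\max\{\Lambda,\tfrac14\ln(1/h)\}\big)\right)\;.
\end{equation}
This proves the second assertion, with $\sigma(h)=3\sqrt h+2\omega(\frac14\ln(1/h))$.

\emph{3) Small mutual information.} Let $\E_0$ denote expectation when $X_1$ is replaced, in $r=qp(X_1)$, by a uniform symbol independent of $p$. Then $\E f(r)=\E_0[rf(r)]$ and $\E_0r=1$. Also $I=\E_0\varphi(r)$, where $\varphi(r)=r\ln r-r+1\ge0$.

Condition on $\theta$, which is independent of $r$. If $\theta\le0$, then $\E\ln(1+\theta(r-1))\le\theta(\E_0r^2-1)\le0$. If $0<\theta\le1$, let
\[
\zeta=\frac{\ln(qb)}{\Lambda}=\frac{\ln(1+\theta(q-1))}{\Lambda}\ge\theta\;.
\]
We claim that, for $0\le r\le q$,
\[
r\ln(1+\theta(r-1))-\theta(r-1)\le C\zeta\,\varphi(r)\;.
\]
For $r\le e^2$, the left side is at most $\theta(r-1)^2$, and $(r-1)^2\le C\varphi(r)$ on this range. For $r>e^2$, it is at most $\zeta r\ln r\le2\zeta\varphi(r)$ by (\ref{eq:convex}).

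Taking $\E_0$ and then averaging over $\theta$ gives $I^-\le CI\cdot\E\ln_+(qb)/\Lambda$. Moreover, $\E\ln_+(qb)=I+\E_0[r\ln_+(1/r)]\le I+1/e$. Hence
\begin{equation}
\label{eq:high}
i^-\le C\,i\,(i+1/\Lambda)\;.
\end{equation}

\emph{4) Fixed alphabet.} Let $u$ be the uniform vector, and let $\mathrm{KL}$ denote relative entropy. Since $-1/(q-1)\le\theta\le1$, the vector $\theta p+(1-\theta)u$ is a probability vector. The second bound in (\ref{eq:jensen}) can be written as
\[
I-I^-\ge\E\,\mathrm{KL}\big(p\,\|\,\theta p+(1-\theta)u\big)\;.
\]
By Pinsker's inequality and independence, the right side is at least $\frac12\E(1-\theta)^2\cdot\E\|p-u\|_1^2$. Now $\mathrm{KL}(p\|u)\le q\|p-u\|_1^2$ and $1-\theta\ge1-b$. Also $\E(1-b)=1-\E\|p'\|_2^2\ge P_e$, where $P_e$ is the error probability of optimally guessing the input of $V$. Thus
\begin{equation}
\label{eq:fixed}
i-i^-\ge i\,P_e^2/(2q)\;.
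\end{equation}

We now combine the estimates. Choose $h_1>0$ such that $\sigma(h)\le1/2$ for $h\le h_1$. In that range, $\Gamma(V)\ge h/2$. For $h>h_1$, Fano's inequality bounds $P_e$ below by a positive function of $q$, and (\ref{eq:fixed}) applies. So the first assertion holds for each $q$ with some $c_q>0$.

For large $q$, put $\tau=\Lambda^{-1/2}$. If $h\le\tau$, then (\ref{eq:low}) gives $\Gamma(V)\ge(1-3\sqrt\tau-2\omega(\Lambda))h$. If $i\le\tau$, then (\ref{eq:high}) gives $\Gamma(V)\ge(1-C\tau)i$. Otherwise $h(1-h)\ge\tau/2$, and (\ref{eq:mid}) gives $\Gamma(V)\ge(1-2\tau)h(1-h)$. So we can take $c_q\to1$.
\end{IEEEproof}

\subsection{A potential function}
Let $g_1(h)=(h(1-h))^{2/3}$. For a function $g$, write $T_\Gamma g(h)=\frac12(g(h-\Gamma)+g(h+\Gamma))$. If $g$ is concave, this is non-increasing in $\Gamma\ge0$. For $\Gamma=\gamma h(1-h)$ with $0<\gamma\le1$, we have $T_\Gamma g_1(h)=F_\gamma(h)g_1(h)$, where
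\[
F_\gamma(h)=\tfrac12\big[(1-\gamma(1-h))(1+\gamma h)\big]^{2/3}+\tfrac12\big[(1+\gamma(1-h))(1-\gamma h)\big]^{2/3}\;.
\]
Let $\rho(\gamma)=\max_{0\le h\le1}F_\gamma(h)$. This is a continuous function of $\gamma$.

\begin{lemm}
\label{lemm:rho}
We have $\rho(\gamma)<1$ for $0<\gamma\le1$, and $\rho(1)<2^{-1/4}$.
\end{lemm}
\begin{IEEEproof}
The two brackets have mean $1-\gamma^2h(1-h)$, and they are unequal at $h=0$ and $h=1$. Strict concavity of $y^{2/3}$ gives the first assertion.

For the second, put $y=h(1-h)\in[0,1/4]$. By H\"older's inequality,
\[
(2F_1(h))^3\le\left(\frac h{1+h}+\frac{1-h}{2-h}\right)^2\left((1+h)^4+(2-h)^4\right)=\frac{(1+2y)^2(17-28y+2y^2)}{(2+y)^2}\;.
\]
This is at most $19/4$, because
\[
\tfrac{19}4(2+y)^2-(1+2y)^2(17-28y+2y^2)=(2-22y+66y^2)+y(10y-1)^2+\tfrac34y^2+4y^3(1-2y)
\]
and each of the four terms is non-negative. Finally, $19/4<2^{9/4}$.
\end{IEEEproof}

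\begin{IEEEproof}[Proof of Theorem~\ref{theo:length}]
By Lemmas~\ref{lemm:gain} and \ref{lemm:rho}, there are absolute constants $\mu$ and $\rho_0\ge3/4$ such that $\rho(c_q)\le\rho_0<2^{-1/\mu}$ for all $q$. If we restrict to $q\ge q_0$ for a suitable $q_0$, the same holds with $\mu=4$. The rest of the proof covers both cases.

Choose $\rho_1>\rho_0$ and $0<\beta\le1/10$ such that $\rho_12^{2\beta}\le2^{-1/\mu}$. Choose $h_0\in(0,1)$ such that
\[
\frac{2^\beta+\sigma(h)^\beta}{2(1-h)}\le\frac34\qquad\text{for }0<h\le h_0\;.
\]
Define
\[
g_2(h)=h^\beta(1-h)\;,\qquad\kappa=(\rho_1-\rho_0)h_0^{2/3}\;,\qquad g=g_1+\kappa g_2\;.
\]
None of these choices depends on $q$. The functions $g_1$ and $g_2$ are concave, $0\le g\le2$, and $|g(h)-g(h')|\le3|h-h'|^\beta$.

Let $V$ be a channel, $h=h(V)$ and $\Gamma=\Gamma(V)$. We claim that
\begin{equation}
\label{eq:contract}
T_\Gamma g(h)\le\rho_1\,g(h)\;.
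\end{equation}
This is trivial for $h\in\{0,1\}$. Otherwise, Lemma~\ref{lemm:gain} gives $T_\Gamma g_1\le\rho_0g_1$. If $h\le h_0$, then $h+\Gamma\le2h$ and $h-\Gamma\le\sigma(h)h$, so $T_\Gamma g_2\le\frac34g_2$. If $h>h_0$, then
\[
\kappa T_\Gamma g_2\le\kappa g_2\le\kappa h_0^{-2/3}g_1=(\rho_1-\rho_0)g_1\;.
\]
In both cases, (\ref{eq:contract}) follows.

Now take $\xi\le n^{-1/\beta}/4$. Let $Z_k=h(W^s)$, where $s$ is uniform in $\{-,+\}^k$. At each node, the gain of the greedy multiplier is within $2\xi/\Lambda\le3\xi$ of the maximum. By (\ref{eq:contract}),
\[
\E\,g(Z_{k+1})\le\rho_1\,\E\,g(Z_k)+3(3\xi)^\beta\le\rho_1\,\E\,g(Z_k)+3/n\;.
\]
Since $1/n\le\rho_1^m$, this gives $\E\,g(Z_m)\le C\rho_1^m$.

We also have $\xi\le1/(4n^2)$. Every $s\in\calA$ therefore has $H(W^s)\le1/n^2$, so the error probability is at most $1/n$. Every $s\notin\calA$ has $h(W^s)>1/(4n^2\Lambda)$. By conservation of entropy, $I(W)=\Lambda\,\E(1-Z_m)$. Hence
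\begin{align*}
I(W)-\frac{|\calA|}{n}\Lambda&\le\Lambda\,\E[1-Z_m;\,s\notin\calA]\le\Lambda\,(4n^2\Lambda)^\beta\,\E\,g_2(Z_m)\\
&\le C\Lambda^2\left(2^{2\beta}\rho_1\right)^m\le C\Lambda^2n^{-1/\mu}\;.
\end{align*}
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Arikan} E. Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, pp. 3051--3073, 2009.
\bibitem{STA} E. \c{S}a\c{s}o\u{g}lu, E. Telatar, and E. Ar{\i}kan, ``Polarization for arbitrary discrete memoryless channels,'' arXiv:0908.0302, 2009.
\bibitem{MoriTanaka} R. Mori and T. Tanaka, ``Performance and construction of polar codes on symmetric binary-input memoryless channels,'' in \emph{Proc. ISIT}, 2009, pp. 1496--1500.
\bibitem{TalVardy} I. Tal and A. Vardy, ``How to construct polar codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, pp. 6562--6582, 2013.
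\bibitem{TSV} I. Tal, A. Sharov, and A. Vardy, ``Constructing polar codes for non-binary alphabets and MACs,'' in \emph{Proc. ISIT}, 2012, pp. 2132--2136.
\bibitem{GYB} T. C. Gulcu, M. Ye, and A. Barg, ``Construction of polar codes for arbitrary discrete memoryless channels,'' arXiv:1603.05736, 2016.
\bibitem{KartowskyTal} A. Kartowsky and I. Tal, ``Greedy-merge degrading has optimal power-law,'' \emph{IEEE Trans. Inform. Theory}, vol.~65, 2019.
\bibitem{OrdentlichTal} O. Ordentlich and I. Tal, ``An upgrading algorithm with optimal power law,'' arXiv:2004.00869, 2020.
\bibitem{Tal} I. Tal, ``On the construction of polar codes for channels with moderate input alphabet sizes,'' arXiv:1506.08370, 2015.
\bibitem{GV} V. Guruswami and A. Velingker, ``An entropy sumset inequality and polynomially fast convergence to Shannon capacity over all alphabets,'' arXiv:1411.6993, 2014.
\bibitem{GoldinBurshtein} D. Goldin and D. Burshtein, ``On the finite length scaling of $q$-ary polar codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, 2018.
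\bibitem{Blasiok} J. B{\l}asiok, V. Guruswami, P. Nakkiran, A. Rudra, and M. Sudan, ``General strong polarization,'' \emph{J. ACM}, vol.~69, 2022.
\bibitem{PfisterUrbanke} H. D. Pfister and R. Urbanke, ``Near-optimal finite-length scaling for polar codes over large alphabets,'' arXiv:1605.01997, 2016.
\bibitem{WangDuursma} H.-P. Wang and I. Duursma, ``Polar codes' simplicity, random codes' durability,'' arXiv:1912.08995, 2019.
\bibitem{SutterRenes} D. Sutter and J. M. Renes, ``Universal polar codes for more capable and less noisy channels and sources,'' arXiv:1312.5990, 2013.
\bibitem{LinialNisan} N. Linial and N. Nisan, ``Approximate inclusion-exclusion,'' \emph{Combinatorica}, vol.~10, pp. 349--365, 1990.
\bibitem{BCWZ} H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka, ``Bounds for small-error and zero-error quantum algorithms,'' in \emph{Proc. FOCS}, 1999, pp. 358--368.
\bibitem{KW} D. J. Kleitman and K. J. Winston, ``On the number of graphs without 4-cycles,'' \emph{Discrete Math.}, vol.~41, pp. 167--172, 1982.
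\bibitem{DKR} I. Diakonikolas, D. M. Kane, and L. Ren, ``Faster algorithms for agnostically learning disjunctions and their implications,'' arXiv:2504.15244, 2025.
\bibitem{CPS} X. Chen, S. Patel, and R. A. Servedio, ``A mysterious connection between tolerant junta testing and agnostically learning conjunctions,'' arXiv:2504.16065, 2025.
\bibitem{BCFM} A. Bhattacharyya, G. Cormode, Y. Fu, and K. S. Meel, ``Total variation distance estimation through domain reduction,'' arXiv:2609.18707, 2026.
\bibitem{Fu} Y. Fu, ``On deterministically computing total variation distance via zonotope compression,'' arXiv:2609.24235, 2026.
\bibitem{HAU} S. H. Hassani, K. Alishahi, and R. Urbanke, ``Finite-length scaling of polar codes,'' arXiv:1304.4778, 2013.
\bibitem{MHU} M. Mondelli, S. H. Hassani, and R. Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' arXiv:1501.02444, 2015.
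\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.
\end{thebibliography}

\end{document}
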